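\documentclass[11pt,a4paper]{article}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,dsfont}

\newcommand{\1}{\mathds{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ldiv}{\mathrm{ldiv}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Gumbel bound for the maxima of canonical random fields and best approximation of convex bodies by polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The error of the best approximation of a smooth convex body by polytopes with many facets is governed by the Laguerre--Dirichlet--Voronoi tiling number $\ldiv_n$. Hoehner and Kur conjectured that, as the dimension grows, this number tends to the value given by random polytopes.

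We prove the conjecture: $\ldiv_n\to 0.968\ldots/(\pi e)$. The main step is a dimension-free inequality. If the facets of a polyhedron of Gaussian measure $p$ lie within distance $c$ of the origin, then its Gaussian surface area is at most $c\{p\log(1/p)+o(1)\}$ as $c\to\infty$. It follows that the largest Gaussian surface area of a polyhedron with $N$ facets is $(e^{-1}+o(1))\sqrt{2\log N}$. For arbitrary convex sets in $\R^n$, we lower the asymptotic upper bound from $0.59\,n^{1/4}$ to $0.316\,n^{1/4}$, which is about one percent above the known lower bound.
\end{abstract}

\section{Introduction}

Let $\xi$ be a standard Gaussian vector in $\R^n$, with law $\gamma$ and density $\varphi_n$. For distinct points $u_1,\ldots,u_N$ of the unit sphere $\S^{n-1}$ and real thresholds $c_1,\ldots,c_N$, put
\begin{equation}
\label{K}
 \psi(x):=\max_{1\le i\le N}\{\langle u_i,x\rangle-c_i\},\qquad K:=\{x\in\R^n\mid \psi(x)\le 0\}.
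\end{equation}
Then $1-\gamma(K)$ is the probability that the canonical random field $u\mapsto\langle u,\xi\rangle$ exceeds one of the thresholds. The density of $\psi(\xi)$ at zero is the \emph{Gaussian surface area}
\[
 S(K):=\int_{\partial K}\varphi_n(x)\,\dd x .
\]

If all thresholds are at most $c\ge0$, an argument of Nazarov \cite{nazarov} gives $S(K)\le 1+c$. If the $u_i$ are orthonormal, $c_i\equiv c\to\infty$, and $\gamma(K)\in(0,1)$ is fixed, then
\begin{equation}
\label{gumbel}
 S(K)\sim c\,H(\gamma(K)),\qquad H(p):=p\log(1/p).
\end{equation}
This is the differential equation of the Gumbel law. We show that no configuration exceeds (\ref{gumbel}) by more than $o(c)$, whatever the correlations and the number of constraints.

Our purpose in proving this is to settle a conjecture of Hoehner and Kur \cite[Conjecture 1]{hk} on the approximation of convex bodies by polytopes. The same inequality applies to the reverse isoperimetric problem for the Gaussian measure.

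The approach takes its starting point from Kuriki and Spodarev \cite{ks}. They split the excursion probability of a spherically contoured field over the Voronoi cells of the index set, so that the radial law enters only through a one-dimensional mixture. They then vary the radial law with the geometry held fixed. We use this separation of radius and geometry to transfer an estimate. We prove one inequality for the Gaussian law, cell by cell and uniformly in the geometry. We carry it to the uniform law on a cube, and to a Gaussian vector of given radius, by mixing small Gaussian perturbations whose radial parts are nearly constant. A reduction to Gaussian measure by concentration of the radius also appears in \cite{hk}.

Several ingredients are known. Lemma \ref{lem:facets} is essentially Nazarov's. The entropy formula along a Brownian path is standard in the theory of the F\"ollmer drift and of stochastic localization \cite{lehec,eldan}. Proposition \ref{prop:pos} is an analogue of Talagrand's positivity principle for spin glasses \cite{talagrand}, but it needs no perturbation of the field. Its proof uses the Gaussian interpolation behind Hu's inequality for convex functions \cite{hu}. A bound of the form $p\log(1/p)$ for the sensitivity of Boolean formulas of bounded width is due to Traxler \cite{traxler}.

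Section \ref{sec:examples} describes the two problems and what is known about them. Section \ref{sec:pre} collects facts on facet areas, and Section \ref{sec:pos} treats the overlap of maximizers. The main results are stated in Section \ref{sec:main}, with the longer proofs in Section \ref{sec:proof}. Section \ref{sec:summary} lists what remains open.

\section{Motivating examples}
\label{sec:examples}

The first example is best approximation by polytopes in arbitrary position. For sites $a_1,\ldots,a_k\in\R^n$ and radii $r_1,\ldots,r_k$, let
\begin{equation}
\label{ldiv}
 V:=\int_{[0,1]^n}\Bigl|\min_{1\le i\le k}\{\|x-a_i\|^2-r_i^2\}\Bigr|\,\dd x,
 \qquad \ldiv_n:=\lim_{k\to\infty}k^{2/n}\inf V .
\end{equation}
Ludwig \cite{ludwig} proved that the limit exists. She also proved that, for a convex body $C\subset\R^{n+1}$ with $C^2$ boundary of positive curvature,
\begin{equation}
\label{ludwig}
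 \min_{P}\vol(C\triangle P)\sim\tfrac12\,\ldiv_n\,\mathrm{as}(C)^{(n+2)/n}\,N^{-2/n},\qquad N\to\infty .
\end{equation}
Here $P$ runs over polytopes with at most $N$ facets and $\mathrm{as}(C)$ is the affine surface area. The value of $\ldiv_n$ is known only for $n\le2$ \cite{bl}. Using random polytopes, Kur \cite{kur} obtained
\begin{equation}
\label{kur}
 \limsup_{n\to\infty}\ldiv_n\le\frac{J}{\pi e},\qquad
 J:=\int_0^1\frac{1-2^{-t}}{t}\,\dd t+\int_0^\infty 2^{-e^t}\,\dd t=0.968\ldots
\end{equation}
Lower bounds with a smaller constant are given in \cite{lsw,kur}; see \cite{ghk} for recent work on approximation of the ball. The conjecture in \cite{hk} is that $\ldiv_n\to J/(\pi e)$.

The main theorem of \cite{hk} bounds the measure of a union of antipodal caps in terms of their total measure. Bounds of this kind do not suffice for (\ref{ldiv}). The radii there are free, and the factor $k^{2/n}$ does not notice a change of $k$ by $e^{o(n)}$. What is needed is a bound on the density of the minimum in (\ref{ldiv}) in terms of its distribution function alone.

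The second example is the reverse isoperimetric problem. Let $\Gamma_n$ be the supremum of $S(C)$ over convex sets $C\subset\R^n$ with nonempty interior. This quantity enters the multivariate Berry--Esseen theorem \cite{raic} and the learning of convex sets \cite{kos}. Ball \cite{ball} proved $\Gamma_n\le4n^{1/4}$. Nazarov \cite{nazarov} showed that $\Gamma_n/n^{1/4}$ lies asymptotically between $e^{-5/4}=0.286\ldots$ and $0.64$. Rai\v c \cite{raic} lowered the upper constant to $0.59$, and Ivanisvili and Xie \cite{ix} raised the lower one to $0.312$. For polyhedra with $N$ facets, Nazarov's bound is $\sqrt{2\log N}+2$; see \cite{kos}.

\section{Preliminaries}
\label{sec:pre}

\subsection{Notation}

We write $a^{\pm}=\max\{\pm a,0\}$ and $\rho_{ij}=\langle u_i,u_j\rangle$. Let $Z$ be a standard normal variable with density $\varphi$ and distribution function $\Phi$. The function $m:=\varphi/\Phi$ is positive, decreasing and $1$-Lipschitz. Integrals over facets are taken with respect to surface measure.

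For $r\in\R$, define
\[
 K_r:=\{\psi\le r\},\qquad F_i(r):=K_r\cap\{x\mid\langle u_i,x\rangle=c_i+r\},\qquad S_i(r):=\int_{F_i(r)}\varphi_n(x)\,\dd x .
\]
We abbreviate $F_i=F_i(0)$ and $S_i=S_i(0)$, and set $S(K)=\sum_iS_i$. If a polyhedron is presented with a repeated normal, only the smallest of its thresholds is kept. Deleting constraints can only enlarge the remaining facets.

\subsection{Facet areas}

The sets $\{\nabla\psi=u_i\}$ are the weighted Voronoi cells of the points $u_i$. They partition $\R^n$ up to a null set.

\begin{lemma}
\label{lem:facets}
\begin{enumerate}[label={\rm(\roman*)}]
\item $\Pr(\nabla\psi(\xi)=u_i,\ \psi(\xi)\in A)=\int_AS_i(r)\,\dd r$ for Borel sets $A\subset\R$.
\item $S_i(r)\ge e^{-c_ir-r^2/2}S_i$ for $r\ge0$.
\item $\sum_iS_i/(1+c_i^+)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Fubini's theorem in the direction $u_i$. Since $\rho_{ij}\le1$, we have $F_i+ru_i\subset F_i(r)$, which gives (ii). For (iii), integrate (ii) over $r>0$, sum over $i$, and use (i) and the Mills ratio bound $\int_0^\infty e^{-cr-r^2/2}\,\dd r\ge1/(1+c^+)$.
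\end{proof}

\begin{lemma}
\label{lem:stein}
If $\gamma(K)>0$, then $\int_Kx\,\dd\gamma=-\sum_iS_iu_i$ and
\begin{equation}
\label{stein}
 \Bigl\|\sum_iS_iu_i\Bigr\|^2\ge\gamma(K)\sum_iS_i\,m(c_i)-\sum_{i,j}S_iS_j\,\rho_{ij}^- .
\end{equation}
\end{lemma}

\begin{proof}
The first identity is the divergence theorem. Fix $i$ and put $\phi(t)=1-m(c_i)/m(t)$ for $t\le c_i$. Then $0\le\phi\le1$ and $\phi'(t)-t\phi(t)=-t-m(c_i)$. The divergence theorem for the field $\phi(\langle u_i,x\rangle)\varphi_n(x)u_i$ on $K$ yields
\[
 \sum_jS_j\rho_{ij}-\gamma(K)\,m(c_i)=\sum_j\rho_{ij}\int_{F_j}\phi(\langle u_i,x\rangle)\varphi_n(x)\,\dd x\ge-\sum_jS_j\rho_{ij}^- .
\]
Multiply by $S_i$ and sum over $i$.
\end{proof}

\subsection{Conditioning on a nearby point}
\label{sec:cond}

For $\tau\in(0,1)$, write a standard Gaussian vector as $X=Y+\sqrt\tau\,G$, where $Y\sim\mathcal N_n(0,(1-\tau)I_n)$ and $G\sim\mathcal N_n(0,I_n)$ are independent. Given $Y$, the event $X\in K$ says that $G$ lies in the polyhedron $(K-Y)/\sqrt\tau$. This polyhedron has normals $u_i$ and thresholds
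\[
 s_i:=(c_i-\langle u_i,Y\rangle)/\sqrt\tau .
\]
Denote its Gaussian measure by $h$ and its facet areas by $\sigma_i$. Since $\sigma_i/\sqrt\tau$ is the integral over $F_i$ of the conditional density of $X$ given $Y$, Bayes' formula gives
\begin{equation}
\label{palm}
 \E[\sigma_i\,g(Y)]=\sqrt\tau\int_{F_i}\E[g(Y)\mid X=x]\,\varphi_n(x)\,\dd x
\end{equation}
for measurable $g\ge0$. Given $X=x$, we have $Y\sim\mathcal N_n((1-\tau)x,\tau(1-\tau)I_n)$. Hence
\begin{equation}
\label{bridge}
 s_i\stackrel{d}{=}\sqrt\tau\,c_i+\sqrt{1-\tau}\,Z\quad\mbox{given }X=x\in F_i .
\end{equation}
If $\langle u_i,x\rangle>c_i$, the conditional law of $s_i$ has the same variance and a smaller mean.

\section{Overlap of maximizers}
\label{sec:pos}

The last term in (\ref{stein}) comes from negatively correlated constraints. We show that two such constraints are rarely active at nearby points.

\begin{proposition}
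\label{prop:pos}
For every $\varepsilon>0$ there is $\ell>0$, depending on $\varepsilon$ only, with the following property. Let $\psi$ be as in (\ref{K}), and let $X,X'$ be jointly Gaussian standard vectors with cross-covariance $(1-\tau)I_n$, where $0\le\tau\le\ell^2$. Then
\[
 \E\bigl[\langle\nabla\psi(X),\nabla\psi(X')\rangle^-\,\1(|\psi(X')|\le\ell)\bigr]\le\varepsilon .
\]
\end{proposition}

\begin{proof}
In this proof $C$ denotes absolute constants. Take $\theta\in(0,1/2)$, $k=\lceil\theta^{-4}\rceil$ and $\ell=\theta^{2k}$. One of the disjoint intervals $(\theta^{2j},\theta^{2j-2}]$, $1\le j\le k$, contains $\psi(\xi)$ with probability at most $\theta^4$. With $t=\theta^{2j-1}$, this means
\begin{equation}
\label{gap}
 \Pr(\theta t<\psi(\xi)\le t/\theta)\le\theta^4,\qquad \ell\le\theta t .
\end{equation}
Write $X=Y+tG$ and $X'=Y+tG'$. Here $Y\sim\mathcal N_n(0,(1-t^2)I_n)$ is independent of $(G,G')$, and $G,G'$ are standard with cross-covariance $\varrho I_n$, $\varrho=1-\tau/t^2\in[0,1]$.

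Put $\mu=\E[\psi(X')\mid Y]$ and $W=\1(\mu\le t/(2\theta))$. As $\psi$ is $1$-Lipschitz, Gaussian concentration gives $\E(\psi(X')-\mu)^4\le Ct^4$. Therefore
\begin{equation}
\label{W0}
 \Pr(W=0,\ \psi(X')\le\ell)\le C\theta^4 .
\end{equation}
If $W=1$ and $\psi(X')>t/\theta$, then $\psi(X')\le2(\psi(X')-\mu)$, and so $\psi(X')^2\le16\theta^2t^{-2}(\psi(X')-\mu)^4$. Together with (\ref{gap}), this gives
\begin{equation}
\label{W1}
 \E[W\psi^+(X')^2]\le\theta^2t^2+\theta^4(t/\theta)^2+C\theta^2t^2\le C\theta^2t^2 .
\end{equation}

Now fix $Y$. For smooth convex functions $\psi_1,\psi_2$ with bounded derivatives, Gaussian integration by parts yields
\[
 \frac{\dd}{\dd\varrho}\,\E\,\psi_1\bigl(Y+tG'-t\nabla\psi_2(Y+tG)\bigr)=-t^3\,\E\,\mathrm{tr}\bigl(\nabla^2\psi_1\,\nabla^2\psi_2\bigr)\le0 .
\]
The expectation is thus largest at $\varrho=0$. By mollification, the same holds for $\psi_1=\psi^+$ and $\psi_2=\psi$. When $\varrho=0$, the vector $G'$ is shifted by a unit vector independent of it, and the likelihood ratio of such a shift has second moment $e$. The Cauchy--Schwarz inequality gives
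\[
 \E[\psi^+(X'-t\nabla\psi(X))\mid Y]\le\sqrt e\;\E[\psi^+(X')^2\mid Y]^{1/2}.
\]
By (\ref{W1}), it follows that $\E[W\psi^+(X'-t\nabla\psi(X))]\le C\theta t$.

Finally, convexity gives $\psi(X'-tu)\ge\psi(X')-t\langle u,\nabla\psi(X')\rangle$. On the event $|\psi(X')|\le\ell$, therefore,
\[
 t\,\langle\nabla\psi(X),\nabla\psi(X')\rangle^-\le\psi^+(X'-t\nabla\psi(X))+\theta t .
\]
In view of (\ref{W0}), the expectation in the proposition is at most $C\theta$.
\end{proof}

\section{Main results}
\label{sec:main}

\subsection{The Gumbel bound}

\begin{theorem}
\label{thm:main}
For each $\delta\in(0,1)$ there is a function $\omega_\delta(c)\to0$, $c\to\infty$, such that in every dimension, every polyhedron (\ref{K}) with $\max_ic_i\le c$ satisfies
\begin{equation}
\label{weighted}
 \sum_{i:\,c_i\ge\delta c}\frac{S_i}{c_i}\le H(\gamma(K))+\omega_\delta(c).
\end{equation}
Consequently, there is a universal function $\omega(c)\to0$ such that these polyhedra satisfy
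\begin{equation}
\label{main}
 S(K)\le c\,\{H(\gamma(K))+\omega(c)\}.
\end{equation}
\end{theorem}

Inequality (\ref{main}) follows from (\ref{weighted}), because the facets with $c_i<\delta c$ have total area at most $1+\delta c$ by Lemma \ref{lem:facets} (iii). By (\ref{gumbel}), it is asymptotically sharp for each value of $\gamma(K)\in(0,1)$.

\begin{corollary}
\label{cor}
\begin{enumerate}[label={\rm(\roman*)}]
\item The supremum of $S(K)$ over polyhedra with at most $N$ facets, in all dimensions, is $(e^{-1}+o(1))\sqrt{2\log N}$ as $N\to\infty$.
\item Let $T_{\max}=\max_i\langle u_i,\xi\rangle$. Along any sequence of index sets with $\E T_{\max}\to\infty$,
\[
 \liminf\,(\E T_{\max})^2\,\Var(T_{\max})\ge\pi^2/6 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $c=\sqrt{2\log N}$. The facets with $c_i>c$ have total area at most $N\varphi(c)<1$. Delete them, and apply (\ref{main}) with $H\le1/e$. Orthants of measure $1/e$ attain the bound by (\ref{gumbel}).

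(ii) Let $\mu=\E T_{\max}$, and let $Q$ be the quantile function of $T_{\max}$. Fix $0<p<p'<1$. By concentration, $Q=\mu+O(1)$ on $[p,p']$. Lemma \ref{lem:facets} (i) and (\ref{main}) then give
\[
 \mu\{Q(p')-Q(p)\}\ge\int_p^{p'}\frac{\dd q}{H(q)}-o(1).
\]
The integral is the corresponding difference of quantiles of the Gumbel law, whose variance is $\pi^2/6$. Apply Fatou's lemma to $\Var(T_{\max})=\frac12\iint\{Q(p')-Q(p)\}^2\,\dd p\,\dd p'$.
\end{proof}

The constant in (ii) is attained by independent variables. A lower bound of this order with an unspecified constant is due to Ding, Eldan and Zhai \cite{dez}.

\subsection{Best approximation by polytopes}

\begin{theorem}
\label{thm:ldiv}
With $J$ as in (\ref{kur}),
\[
 \lim_{n\to\infty}\ldiv_n=\frac{J}{\pi e}=0.1133\ldots
\]
\end{theorem}

By (\ref{ludwig}), this determines the approximation error of every smooth body of positive curvature up to a factor that tends to one with the dimension. For the unit ball $B^d\subset\R^d$ and polytopes $P$ with at most $N$ facets, it reads
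\[
 \lim_{d\to\infty}\ \lim_{N\to\infty}N^{2/(d-1)}\min_P\frac{\vol(B^d\triangle P)}{\vol(B^d)}=J .
\]

\subsection{Gaussian surface area of convex sets}

\begin{theorem}
\label{thm:per}
One has
\[
 \limsup_{n\to\infty}\frac{\Gamma_n}{n^{1/4}}\le\frac{1}{2(2\pi)^{1/4}}=0.3158\ldots
\]
\end{theorem}

\section{Proofs}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to prove (\ref{weighted}). Fix $\varepsilon\in(0,1)$ and $M>1/\delta$. Let $r$ be uniform on $[0,\varepsilon/c]$ and independent of everything else; all expectations include $r$. For $v\in[1/M,M]$, put $\tau=v^2/c^2$ and apply Section \ref{sec:cond} to $K_r$. Thus $h$, $s_i$ and $\sigma_i$ refer to $(K_r-Y)/\sqrt\tau$. Apart from at most one value of $r$, the set $K_r$ is either empty or of positive measure. In the first case all $\sigma_i$ vanish, and we read $0/0$ as $0$.

Below, $o(1)$ refers to $c\to\infty$ with $\delta,\varepsilon,M$ fixed, uniformly in $K$ and $v$. For large $c$, Lemma \ref{lem:facets} (iii) gives
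\begin{equation}
\label{apriori}
 \sqrt\tau\sum_iS_i(r)\le2M,\qquad \sqrt\tau\,(c_i+r)\le2M .
\end{equation}

\emph{Step 1: the entropy formula.}
Let $(B_t)_{0\le t\le1}$ be a Brownian motion in $\R^n$. Given $r$, the martingale $\Pr(B_1\in K_r\mid B_t)$ starts at $\gamma(K_r)$ and ends in $\{0,1\}$. We may take $Y=B_{1-\tau}$. At time $1-\tau$ the martingale then equals $h$, and its spatial gradient is $-\tau^{-1/2}\sum_i\sigma_iu_i$ by Lemma \ref{lem:stein}. Since $H''(p)=-1/p$, $H\ge0$ and $\dd\tau/\tau=2\,\dd v/v$, It\^o's formula yields
\begin{equation}
\label{entropy}
 \E H(\gamma(K_r))\ge\int_{1/M}^M\E\Bigl[h^{-1}\Bigl\|\sum_i\sigma_iu_i\Bigr\|^2\Bigr]\frac{\dd v}{v}.
\end{equation}

\emph{Step 2: negative overlaps.}
We claim that
\begin{equation}
\label{neg}
 \E\sum_{i,j}\sigma_i\sigma_j\rho_{ij}^-=o(1).
\end{equation}
For $A>0$, put $\Sigma=\sum_i\sigma_i$ and $\Sigma_A=\sum_{s_i>A}\sigma_i$. By Lemma \ref{lem:facets} (iii) and the Cauchy--Schwarz inequality,
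\[
 \Sigma^2\le\sum_i\sigma_i(1+s_i^+),\qquad \Sigma_A^2\le\sum_{s_i>A}\sigma_i(1+s_i^+).
\]
Hence (\ref{palm}), (\ref{bridge}) and (\ref{apriori}) show that $\E\Sigma^2$ is bounded in terms of $M$, and that $\E\Sigma_A^2\to0$ as $A\to\infty$, uniformly in $c$ and $K$. The terms of (\ref{neg}) with $s_i>A$ or $s_j>A$ contribute at most $2\E[\Sigma\Sigma_A]$, which is uniformly small for large $A$.

If $s_i\le A$, then Lemma \ref{lem:facets} (i) and (ii), applied to $(K_r-Y)/\sqrt\tau$, give
\[
 \sigma_i\le e^{A+1}\,\Pr\bigl(\nabla\psi(X)=u_i,\ r\le\psi(X)\le r+\sqrt\tau\bigm|Y,r\bigr).
\]
Let $X'$ be a copy of $X$ that is conditionally independent of $X$ given $Y$. The remaining terms of (\ref{neg}) contribute at most
\[
 e^{2A+2}\,\E\bigl[\langle\nabla\psi(X),\nabla\psi(X')\rangle^-\,\1(|\psi(X')|\le(M+1)/c)\bigr].
\]
For fixed $A$, this is $o(1)$ by Proposition \ref{prop:pos}. The claim follows.

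\emph{Step 3: the main term.}
Given $Y$, the function $r\mapsto h$ is nondecreasing and absolutely continuous, with derivative $\Sigma/\sqrt\tau$. For $\beta\in(0,1)$, averaging over $r$ therefore gives
\[
 \E[\Sigma\,\1(h<\beta)]\le(c/\varepsilon)\sqrt\tau\,\beta\le M\beta/\varepsilon .
\]
Put $m_M=\min\{m,M\}$. Applying (\ref{stein}) on the event $\{h\ge\beta\}$, we obtain
\[
 \E\Bigl[h^{-1}\Bigl\|\sum_i\sigma_iu_i\Bigr\|^2\Bigr]\ge\E\sum_i\sigma_i\,m_M(s_i)-\frac{M^2\beta}{\varepsilon}-\frac1\beta\,\E\sum_{i,j}\sigma_i\sigma_j\rho_{ij}^- .
\]
By (\ref{neg}), the last two terms are $o(1)$ if $\beta\to0$ slowly enough.

Lemma \ref{lem:facets} (ii) gives $S_i(r)\ge e^{-2\varepsilon}S_i$. As $m_M$ is $1$-Lipschitz, (\ref{palm}), (\ref{bridge}) and (\ref{apriori}) imply
\[
 \E\sum_i\sigma_i\,m_M(s_i)\ge e^{-2\varepsilon}\,\frac vc\sum_{c_i\ge\delta c}S_i\,\E\,m_M(vc_i/c+Z)-o(1).
\]
Insert this in (\ref{entropy}) and substitute $w=vc_i/c$. The result is
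\begin{equation}
\label{almost}
 \E H(\gamma(K_r))\ge e^{-2\varepsilon}\int_{1/M}^{\delta M}\E\,m_M(w+Z)\,\dd w\sum_{c_i\ge\delta c}\frac{S_i}{c_i}-o(1).
\end{equation}
As $M\to\infty$, the integral increases to
\[
 \E\int_0^\infty m(w+Z)\,\dd w=\E[-\log\Phi(Z)]=1 .
\]
By Lemma \ref{lem:facets} (i) and (iii), for large $c$ we have $0\le\gamma(K_r)-\gamma(K)\le2\varepsilon$, and the sum in (\ref{almost}) is at most $2$. Since $H$ is uniformly continuous on $[0,1]$, letting $c\to\infty$, then $M\to\infty$ and $\varepsilon\to0$, proves (\ref{weighted}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldiv}]
In view of (\ref{kur}), only the lower bound is needed. The substitution $p=2^{-t}$ shows that
\begin{equation}
\label{J}
 J=\int_0^1\frac{\min\{p,1-p\}}{H(p)}\,\dd p .
\end{equation}

\emph{Step 1: scaling.}
Let $\kappa_n=\vol(B^n)$. For each $n$, take a large $k$ and a configuration in (\ref{ldiv}) with $k^{2/n}V\le\ldiv_n+1/n$. Dilate it so that the unit cube becomes a cube $Q$ of volume $k\kappa_nn^{n/2}$. We choose $k$ so large that the side of $Q$ exceeds $n$. After the dilation, set
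\[
 f_i(x):=\tfrac12(\|x-a_i\|^2-r_i^2),\qquad f:=\min_if_i .
\]
If $Y$ is uniform on $Q$, then $k^{2/n}V=2\,\E|f(Y)|/(n\kappa_n^{2/n})$. As $n\kappa_n^{2/n}\to2\pi e$, we have to show that
\begin{equation}
\label{goal}
 \liminf_{n\to\infty}\E|f(Y)|\ge J .
\end{equation}

\emph{Step 2: reduction to a canonical field.}
Fix $\varepsilon\in(0,1/10)$, and put $T=1/\varepsilon$, $L=\log n$ and $\tau=L/n$. Let $X=Y+\sqrt\tau\,G$, with $G$ standard Gaussian and independent of $Y$. The total variation distance between the laws of $(X,G)$ and $(Y,G)$ is at most $\sqrt\tau\,\E\|G\|_1/n\to0$. The radial part of the perturbation is nearly constant: $\tau\|G\|^2-L\to0$ in probability.

Call $Y$ \emph{good} if $\|a_i-Y\|\ge(1-\varepsilon)\sqrt n$ for all $i$. By the union bound, this fails with probability at most $(1-\varepsilon)^n$. For good $Y$, define
\[
 u_i:=\frac{a_i-Y}{\|a_i-Y\|},\qquad b_i:=\sqrt\tau\,\|a_i-Y\|\ge(1-\varepsilon)\sqrt L .
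\]
Then $f_i(X)=f_i(Y)-b_i\langle u_i,G\rangle+\tau\|G\|^2/2$. Introduce
\[
 \mathcal I:=\{i\mid f_i(Y)\le L/2+T+\varepsilon\sqrt L\,b_i\},\qquad
 \tilde f:=\min_{i\in\mathcal I}\{f_i(Y)+L/2-b_i\langle u_i,G\rangle\},
\]
with $\tilde f=+\infty$ if $\mathcal I$ is empty.

Let $j$ be the first index with $f_j(X)=f(X)$. It is a function of $X$, and
\[
 f_j(Y)=f(X)+\sqrt\tau\,\langle a_j-X,G\rangle+\tau\|G\|^2/2 .
\]
Since $X$ and $G$ are independent up to a vanishing total variation error, the middle term is $O_{\Pr}(\sqrt\tau\,\|a_j-X\|)=O_{\Pr}(b_j)$. As $L\to\infty$, we get $\Pr(f(X)\le T,\ j\notin\mathcal I)\to0$. Moreover, $\tilde f\ge f(X)-o_{\Pr}(1)$. Hence $\min\{\tilde f,T\}-\min\{f(X),T\}\to0$ in probability, and
\begin{equation}
\label{transfer}
 \E|f(Y)|\ge\E[\min\{|\tilde f|,T\}\,\1(Y\mbox{ is good})]-o(1).
\end{equation}

\emph{Step 3: the differential inequality.}
Fix a good $Y$ and let $h(t)=\Pr(\tilde f\ge t\mid Y)$. This is the Gaussian measure of the polyhedron with normals $u_i$, $i\in\mathcal I$, and thresholds $c_i(t)=(f_i(Y)+L/2-t)/b_i$. For $|t|\le T$ and large $n$,
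\[
 c_i(t)\le\frac{L+2T}{(1-\varepsilon)\sqrt L}+\varepsilon\sqrt L<c:=(1+3\varepsilon)\sqrt L .
\]
As $t$ varies, each threshold moves at speed at most $1/\{(1-\varepsilon)\sqrt L\}$. By Lemma \ref{lem:facets} (i) and (\ref{main}), the function $h$ is Lipschitz on $[-T,T]$, and almost everywhere on this interval
\begin{equation}
\label{ode}
 0\le-h'(t)\le(1+5\varepsilon)\{H(h(t))+\omega(c)\}.
\end{equation}
We have
\[
 \E[\min\{|\tilde f|,T\}\mid Y]=\int_0^T\{h(t)+1-h(-t)\}\,\dd t .
\]
If $h(T)>\varepsilon$ or $h(-T)<1-\varepsilon$, this is at least $\varepsilon T=1>J$. Otherwise, (\ref{ode}) shows that it is at least
\[
 \int_{-T}^T\min\{h(t),1-h(t)\}\,\dd t\ge\frac1{1+5\varepsilon}\int_\varepsilon^{1-\varepsilon}\frac{\min\{p,1-p\}}{H(p)+\omega(c)}\,\dd p .
\]
Both bounds are uniform in $Y$. Use (\ref{transfer}), and let $n\to\infty$ and then $\varepsilon\to0$. By (\ref{J}), we arrive at (\ref{goal}).
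\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:per}]
\emph{Step 1: reductions.}
By truncation and polytopal approximation, it suffices to bound $S(K)$ for polyhedra. Fix $\delta\in(0,1)$. The facets with $c_i<\delta n^{1/4}$ have total area at most $1+\delta n^{1/4}$, and we delete them. The divergence theorem then gives
\[
 \sum_ic_iS_i=\int_K(n-\|x\|^2)\,\dd\gamma\le\sqrt{2n}.
\]
So the facets with $c_i>n^{1/4}/\delta$ have total area at most $\sqrt2\,\delta n^{1/4}$, and we delete them too. Since $\delta$ is arbitrary, it is enough to treat a sequence of polyhedra $K\subset\R^n$ with $\delta\le c_i/n^{1/4}\le1/\delta$ for all $i$.

\emph{Step 2: separating the radius.}
Put $z(x)=(\|x\|^2-n)/(2\sqrt n)$. The law of $z(\xi)$ converges to the law with density $q(z)=\pi^{-1/2}e^{-z^2}$. The angular probability $P_n(z)=\Pr(\xi\in K\mid z(\xi)=z)$ is nonincreasing, because $K$ is convex and contains the origin. For $j=-1,0,1$, define measures on $\R$ by
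\[
 \nu_{j,n}(g):=n^{-1/4}\sum_i\Bigl(\frac{c_i}{n^{1/4}}\Bigr)^j\int_{F_i}g(z(x))\,\varphi_n(x)\,\dd x .
\]
In particular, $\nu_{0,n}(\R)=S(K)/n^{1/4}$. The divergence theorem for the field $g(z(x))\varphi_n(x)x$ yields
\begin{equation}
\label{radial}
 \nu_{1,n}(g)=\E\bigl[\1(\xi\in K)\{g'(z(\xi))\|\xi\|^2/n-2z(\xi)g(z(\xi))\}\bigr].
\end{equation}
The choice $g(z)=1+z^2$ shows that all three sequences of measures are bounded and tight. Pass to a subsequence along which $\nu_{j,n}\to\nu_j$ weakly and $P_n\to P$ at the continuity points of a nonincreasing function $P$. For smooth $g$ of compact support, (\ref{radial}) gives $\nu_1(g)=\int P\,(gq)'\,\dd z$. That is,
\begin{equation}
\label{nu1}
 \nu_1(\dd z)=-q(z)\,\dd P(z).
\end{equation}

\emph{Step 3: the Gumbel bound at a given radius.}
We claim that
\begin{equation}
\label{nu-1}
 \nu_{-1}(\dd z)\le H(P(z))\,q(z)\,\dd z .
\end{equation}
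Apply Section \ref{sec:cond} with $\tau=n^{-1/4}$, and put $c=2n^{1/8}/\delta$. Delete from $(K-Y)/\sqrt\tau$ the constraints with $s_i>c$, and let $\tilde h\ge h$ be the measure of the resulting polyhedron. If $X\notin K$, choose a violated constraint $i$ as a function of $X$. By the remark after (\ref{bridge}), it satisfies $s_i\le c$ with conditional probability $1-o(1)$, uniformly in $X$. Hence $\E(\tilde h-h)\to0$.

Theorem \ref{thm:main}, with $\delta^2/4$ in place of $\delta$, gives
\begin{equation}
\label{local}
 \sum_{i:\ \delta^2c/4\le s_i\le c}\frac{\sigma_i}{s_i}\le H(\tilde h)+o(1)
\end{equation}
uniformly in $Y$. Let $\tilde z=z(Y/\sqrt{1-\tau})$. Given $X=x$, we have $\tilde z-z(x)\to0$ in probability, uniformly for $z(x)$ in bounded sets. Given $X=x\in F_i$, (\ref{bridge}) shows that $s_i/(\sqrt\tau\,c_i)\to1$ in probability, uniformly in $i$ and $x$. Also, $\sqrt\tau\,c_i\in[\delta^2c/2,\,c/2]$.

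Multiply (\ref{local}) by $g(\tilde z)$, where $g\ge0$ is continuous with compact support, and take expectations. By (\ref{palm}), the lower limit of the left-hand side is at least $\nu_{-1}(g)$. On the right-hand side, use the tangent bound $H(p)\le\vartheta-(1+\log\vartheta)p$ with $\vartheta=\vartheta(\tilde z)$, for a continuous positive function $\vartheta$. For continuous $g_1$ of compact support,
\[
 \E[g_1(\tilde z)\tilde h]=\E[g_1(z(X))\1(X\in K)]+o(1)\to\int g_1Pq\,\dd z .
\]
We obtain
\[
 \nu_{-1}(g)\le\int g\,\{\vartheta-(1+\log\vartheta)P\}\,q\,\dd z .
\]
Let $\vartheta$ tend to $\max\{P,\beta\}$ almost everywhere, with values in $[\beta,1]$, and then let $\beta\to0$. This proves (\ref{nu-1}).

\emph{Step 4: mixing over the radius.}
The Cauchy--Schwarz inequality $\nu_{0,n}(g)^2\le\nu_{-1,n}(g)\,\nu_{1,n}(g)$ for $g\ge0$ passes to the limit, and then to indicators of Borel sets. By (\ref{nu-1}), the measure $\nu_0$ is absolutely continuous. By (\ref{nu1}) and Lebesgue differentiation, its density is at most $q\sqrt{H(P)\,|P'|}$, where $P'$ is the almost everywhere derivative of $P$. Therefore
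\[
 \nu_0(\R)\le\Bigl(\int q^2\,\dd z\Bigr)^{1/2}\Bigl(\int_0^1H(p)\,\dd p\Bigr)^{1/2}=(2\pi)^{-1/4}\cdot\frac12 .
\]
Every subsequence has a further subsequence to which this applies, and the theorem follows.
\end{proof}

\section{Summary and discussion}
\label{sec:summary}

We have shown that the maximum of a canonical Gaussian field at high thresholds is asymptotically at least as dispersed as a Gumbel variable (Theorem \ref{thm:main}). The bound involves neither the number of constraints nor their Bonferroni sum. For this reason it applies to power diagrams with free radii, where it identifies the limit of $\ldiv_n$ and shows that Kur's random construction is asymptotically optimal (Theorem \ref{thm:ldiv}).

Two questions remain. First, the pigeonhole step in Proposition \ref{prop:pos} gives no useful rate, so we do not know how fast $\ldiv_n$ converges. Second, Theorem \ref{thm:per} does not determine the constant in the reverse isoperimetric problem. Together with \cite{ix}, it confines the limit points of $\Gamma_n/n^{1/4}$ to the interval $[0.312,0.316]$. Our proof treats each radius separately and uses no relation between different radii other than the monotonicity of $P$. We expect that such relations would lower the upper bound to the value given by random polytopes, but we have not proved this.

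\begin{thebibliography}{99}

\bibitem{ball}
K.~Ball. The reverse isoperimetric problem for Gaussian measure. \emph{Discrete Comput. Geom.}, 10:411--420, 1993.

\bibitem{bl}
K.~B\"or\"oczky, Jr. and M.~Ludwig. Approximation of convex bodies and a momentum lemma for power diagrams. \emph{Monatsh. Math.}, 127:101--110, 1999.

\bibitem{dez}
J.~Ding, R.~Eldan, and A.~Zhai. On multiple peaks and moderate deviations for the supremum of Gaussian field. \emph{Ann. Probab.}, 43:3468--3493, 2015.

\bibitem{eldan}
R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.}, 23:532--569, 2013.

\bibitem{ghk}
Y.~Gorodzha, S.~Hoehner, and G.~Kur. Approximating the Euclidean ball by polytopes: surprising rates in high dimensions. arXiv:2610.34651, 2026.

\bibitem{hk}
S.~Hoehner and G.~Kur. On the optimality of random partial sphere coverings in high dimensions. arXiv:2501.10607.

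\bibitem{hu}
Y.~Hu. It\^o--Wiener chaos expansion with exact residual and correlation, variance inequalities. \emph{J. Theoret. Probab.}, 10:835--848, 1997.

\bibitem{ix}
P.~Ivanisvili and X.~Xie. Grokability in five inequalities. arXiv preprint, 2026.

\bibitem{kos}
A.~R. Klivans, R.~O'Donnell, and R.~A. Servedio. Learning geometric concepts via Gaussian surface area. In \emph{Proc. 49th IEEE FOCS}, pages 541--550, 2008.

\bibitem{kur}
G.~Kur. Approximation of the Euclidean ball by polytopes with a restricted number of facets. \emph{Studia Math.}, 251:111--133, 2020.

\bibitem{ks}
S.~Kuriki and E.~Spodarev. Tube formula for spherically contoured random fields with subexponential marginals. arXiv:2507.11154, 2025.

\bibitem{lehec}
J.~Lehec. Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49:885--899, 2013.

\bibitem{ludwig}
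M.~Ludwig. Asymptotic approximation of smooth convex bodies by general polytopes. \emph{Mathematika}, 46:103--125, 1999.

\bibitem{lsw}
M.~Ludwig, C.~Sch\"utt, and E.~Werner. Approximation of the Euclidean ball by polytopes. \emph{Studia Math.}, 173:1--18, 2006.

\bibitem{nazarov}
F.~Nazarov. On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1807, pages 169--187. Springer, 2003.

\bibitem{raic}
M.~Rai\v c. A multivariate Berry--Esseen theorem with explicit constants. \emph{Bernoulli}, 25:2824--2853, 2019.

\bibitem{talagrand}
M.~Talagrand. \emph{Mean Field Models for Spin Glasses, Volume II}. Springer, 2011.

\bibitem{traxler}
P.~Traxler. Variable influences in conjunctive normal forms. In \emph{Theory and Applications of Satisfiability Testing (SAT 2009)}, pages 101--113. Springer, 2009.

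\end{thebibliography}

\end{document}
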